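\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\pr{\mathrm{pr}}
\def\var{\mathrm{var}}
\def\bX{{\bar X}}
\def\bZ{{\bar Z}}
\def\cX{{\mathcal X}}
\def\hF{{\widehat F}}
\def\hth{{\hat\theta}}
\def\tth{{\tilde\theta}}
\def\cth{{\check\theta}}
\def\hx{{\hat x}}
\def\ep{\epsilon}

\begin{document}

\title{\bf Iterated-bootstrap methods that use a single simulation at each level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact worst-case order of bias of the $k$-fold bootstrap, run with one simulation at each inner level, for all degrees of smoothness and numbers of moments, and in any dimension. In particular, third-order accuracy of the double bootstrap requires four moments rather than six. One further evaluation of the statistic reduces Monte Carlo variance by a factor of order $n$, the sample size, and we give a matching lower bound. We also show that single simulations suffice for confidence intervals. With a number of resamples that does not depend on $n$, a randomised calibration has coverage error $O(n^{-k-1/2})$ for one-sided intervals and $O(n^{-k-1})$ for two-sided intervals, even for lattice data. A second calibration recovers the endpoints of conventional iterated-bootstrap intervals.
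\end{abstract}

\noindent{\bf Keywords:} Bias correction; Bootstrap chain; Confidence intervals; Coverage error; Edgeworth expansion; Monte Carlo error; Warp-speed bootstrap.

\section{Introduction}

The idea of drawing just one second-level resample from each first-level resample goes back to White (2000) and to work of Davidson and MacKinnon, described in their paper of 2007. Giacomini et al.\ (2013) called it the warp-speed bootstrap, and Davidson and Troki\'c (2020) iterated it. Its higher-order properties were studied by Chang and Hall (2015). For a function of a mean with six bounded derivatives, and data with six moments, they proved that $C=1$ inner resample gives a bias of order $n^{-3}$, with Monte Carlo error of order $(nB)^{-1/2}$ when there are $B$ outer resamples. They also proved that warp-speed calibration leaves the $O(n^{-1})$ coverage error of percentile-$t$ intervals unimproved.

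Three questions arise. Question~1 asks for the exact order of bias after $k$ iterations, as a function of the numbers of derivatives and moments. Question~2 asks for the least possible Monte Carlo error. Question~3 is whether the failure for confidence intervals is caused by taking $C=1$, or only by the way the resamples are used. We answer question~1 in the worst-case sense, and question~2 for linear methods that use at most $n/2$ evaluations of the statistic. The answer to question~3 is that $C=1$ is no obstacle. Indeed, any order of coverage accuracy can be had from a total number of resamples that is bounded in $n$.

That $k$ iterations give bias $O(n^{-k-1})$, under enough smoothness and moments, is due to Hall and Martin (1988). Sharper results exist for Bernoulli data (Jiao and Han, 2020), Gaussian models (Koltchinskii and Zhilova, 2018), and polynomial or band-limited functionals (Sch\"afer, 2024). From these papers we take the description of the iterated bootstrap by a Markov chain and a Neumann series, and from the last the use of set partitions. Corrections that use derivatives instead of resampling are treated by Koltchinskii and Li (2023) and Chang and Kuchibhotla (2026). Removal of the linear part of Monte Carlo error is due, for the single bootstrap, to Davison et al.\ (1986) and Efron (1990).

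In conventional double-bootstrap intervals the inner simulations contribute a term of order $C^{-1}$ to coverage error (Lee and Young, 1999). Hall (1986) showed that percentile-$t$ intervals keep their $O(n^{-1})$ error when $B$ is fixed, and Lam (2022) obtained valid intervals from a fixed number of resamples without a variance formula. The closest recent work is that of He et al.\ (2026). Without a variance formula, and with a fixed number of inner and a diverging number of outer resamples, they obtained errors $O(n^{-1})$ for one-sided and $O(n^{-2})$ for symmetric intervals. Davidson and Monticini (2023) suggested using the joint distribution of first- and second-level statistics, and supported this by simulation. Our methods also use that joint distribution.

\section{Model and methodology for bias correction}

\subsection{Model}

The dataset $\cX$ consists of $L$ independent samples. The $l$th comprises independent and identically distributed vectors $X_{l1},\ldots,X_{ln_l}$ in a separable Hilbert space, where $n\le n_l\le\lambda n$. Put
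\[
\bX=\sum_{l=1}^L\frac1{n_l}\sum_{i=1}^{n_l}X_{li},\qquad\mu=E(\bX),\qquad\theta=f(\mu),\qquad\hth=f(\bX).
\]
The two models of Chang and Hall (2015) arise on taking $L=1$, and on placing the $l$th sample on the $l$th coordinate axis. By the one-sample case we mean $L=1$ and $n_1=n$, and there we drop the subscript $l$.

Given $s>0$, let $r$ be the largest integer less than $s$. We write $\|f\|_s\le1$ if $f$ and its first $r$ derivatives are bounded by 1 in operator norm, and $\|f^{(r)}(x)-f^{(r)}(y)\|\le\|x-y\|^{s-r}$.

\subsection{Bias correction}

A chain of length $k$ is a sequence $\cX^{(1)},\ldots,\cX^{(k)}$ in which $\cX^{(j)}$ is drawn with replacement, within each sample, from $\cX^{(j-1)}$, and $\cX^{(0)}=\cX$. Let $\bX^{(j)}$ be the version of $\bX$ for $\cX^{(j)}$. The ideal $k$-fold bias-corrected estimator is
\[
\hth_k=\sum_{j=0}^k\gamma_j\,E\{f(\bX^{(j)})\mid\cX\},\qquad\gamma_j=(-1)^j\binom{k+1}{j+1}.
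\]

\subsection{Bootstrap algorithms}

Draw $B\ge1$ chains, independently given $\cX$, and index them by $b$. Define
\begin{gather}
\tth_k=\frac1B\sum_{b=1}^B\sum_{j=0}^k\gamma_j\,f(\bX_b^{(j)}),\qquad U=\frac1B\sum_{b=1}^B\sum_{j=0}^k\gamma_j\,(\bX_b^{(j)}-\bX),\label{tilde}\\
\cth_k=\tth_k-n^k\{f(\bX+n^{-k}U)-f(\bX)\}.\label{check}
\end{gather}
Then $\tth_2$ is the estimator of Chang and Hall (2015) with $C=1$. The centred estimator $\cth_k$ costs one more evaluation of $f$ than $\tth_k$, and uses no derivatives.

\subsection{Main conclusions in section 4}

Theorem~1 shows that, with $s$ derivatives and $q\ge2$ moments, the worst-case bias of $\tth_k$ is of exact order $n^{-\min(k+1,\,s/2,\,q-1)}$. Theorem~2 shows that $\cth_k$ has Monte Carlo error of order $n^{-1}B^{-1/2}$. Thus a single chain corrects the bias without increasing the asymptotic variance.

\section{Model and methodology for constructing confidence intervals}

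\subsection{Model}

Now let $\cX$ be a random sample of size $n$ from a distribution $F$ on $\mathbb R^p$, with empirical distribution $\hF$. All distributions in this model have finite moments of every order. A neighbourhood of $F$ is the set of distributions whose moments, up to some degree, are within some distance of those of $F$. A \emph{moment function} is an infinitely differentiable function of finitely many moments, defined on such a neighbourhood. Writing $\sigma^2(P)$ for the asymptotic variance of $n^{1/2}\theta(\hF)$ when sampling from $P$, we assume that
\begin{equation}\label{model}
\theta(\cdot)\text{ is a moment function, and }\sigma(F)>0.
\end{equation}
Then $\sigma(\cdot)$ is also a moment function. Outside a small neighbourhood we set $\theta(P)=0$ and $\sigma(P)=1$. Put $\theta=\theta(F)$ and $\hth=\theta(\hF)$.

Let $P'$ denote the empirical distribution of a sample of size $n$ from $P$. We consider the roots $R(P',P)=n^{1/2}\{\theta(P')-\theta(P)\}/\hat\sigma(P')$, where either
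\begin{equation}\label{roots}
\hat\sigma(P')=\sigma(P')\qquad\text{or}\qquad\hat\sigma^2(P')=\frac nm\sum_{i=1}^m\{\theta(P''_i)-\theta(P')\}^2.
\end{equation}
Here $P_1'',\ldots,P_m''$ come from $m$ fresh resamples of $P'$. The second root, used by Lam (2022) and He et al.\ (2026), needs no variance formula. For it we allow the values $\pm\infty$ and take $0/0=0$.

Write $R=R(\hF,F)$. A critical point $\hx$ gives the interval
\[
\mathcal I=[\hth-n^{-1/2}\hat\sigma(\hF)\,\hx,\infty),
\]
of nominal level $\alpha\in(0,1)$. Applying the same method to $-\theta$ gives an upper limit for $\theta$. The two limits define an equal-tailed interval $\mathcal J$ of nominal level $2\alpha-1$.

\subsection{Bootstrap algorithms}

{\bf Algorithm 1.} For the first root let $\zeta$ be standard normal and $\zeta_0=\zeta$. For the second let $\zeta$ have Student's $t_m$ distribution and $\zeta_0=\zeta(m+\zeta^2)^{-1/2}$. Let $z$ be the $\alpha$-quantile of $\zeta$, and fix $\ep>0$. Choose a smooth nonincreasing function $\psi$, equal to 1 on $(-\infty,z-\ep]$ and to 0 on $[z+\ep,\infty)$, and a smooth function $w$ with compact support in $\{\psi'<0\}$, such that
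\begin{equation}\label{kernel}
E\{\psi(\zeta)\}=\alpha,\quad E\{w(\zeta)\}=1,\quad E\{w(\zeta)\zeta_0\}=E\{w(\zeta)\zeta_0^3\}=0.
\end{equation}
A translate of a narrow smooth step serves as $\psi$, and $w$ exists because $1$, $\zeta_0$ and $\zeta_0^3$ are linearly independent functions of $\zeta$ on every interval. Take $\delta>0$ so small that $\psi-tw$ is nonincreasing whenever $|t|\le\delta$.

Draw $B$ chains of length $k$. For a chain with empirical distributions $F_0=\hF,F_1,\ldots,F_k$, put $R_j=R(F_j,F_{j-1})$ and
\begin{equation}\label{Y}
Y=\sum_{j=1}^k(-1)^{j-1}\binom kj\,w(R_1)\cdots w(R_{j-1})\,\{\psi(R_j)-\alpha\}.
\end{equation}
Let $\Lambda$ be a constant bound for $|Y|$. We need an estimator of $E(Y\mid\cX)$ that is nearly unbiased and lies in $[-\delta,\delta]$. This is an approximate form of the Bernoulli factory problem of Keane and O'Brien (1994), and we solve it by voting.

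Let $M=2k+2$ and $B=M(2\nu+1)$. For each chain draw a random sign with mean $Y/\Lambda$. Split the signs into $M$ equal groups, and let $V_i$ be the majority sign in group $i$. The majority of $2\nu+1$ independent signs with mean $t$ has mean
\[
G_\nu(t)=\int_0^t(1-v^2)^\nu\,dv\Big/\int_0^1(1-v^2)^\nu\,dv.
\]
With $\sum_{i\ge1}b_it^i$ denoting the Taylor series of $G_\nu^{-1}$ at 0, set
\[
\hat u=\Lambda\sum_{i=1}^Mb_i\,V_1\cdots V_i.
\]
We choose $\nu$ so that $\Lambda\sum_{i\le M}|b_i|\le\delta$. Finally, draw $\hx$ from the distribution with survival function $\psi-\hat uw$.

\medskip\noindent
{\bf Algorithm 2.} Use the first root, so that $z=\Phi^{-1}(\alpha)$, where $\Phi$ and $\phi$ are the standard normal distribution and density functions. Let $J=3(k+2)$, let $H_j$ be the orthonormal Hermite polynomials, and put $\Psi_j(x)=\int_{-\infty}^xH_j\phi$. Take $h_0=1$, and smooth compactly supported $h_1,\ldots,h_J$ with $\int h_jH_i\phi=I(i=j)$ for $0\le i\le J$.

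Consider the finitely many rooted trees $\tau$ with $|\tau|\le k$ vertices, each labelled by one of $0,\ldots,J$. Write $\tau=[j;\tau_1,\ldots,\tau_r]$ if the root has label $j$ and unordered subtrees $\tau_1,\ldots,\tau_r$, where $r\ge0$. Define recursively
\begin{equation}\label{tree}
Y_\tau(P)=h_j\{R(P',P)\}\prod_{i=1}^rY_{\tau_i}(P')-I(j=0)\prod_{i=1}^rY_{\tau_i}(P),
\end{equation}
all the $Y_{\tau_i}$ being simulated independently given $P$ and $P'$. Choose a constant $\Lambda$ such that every $|Y_\tau|\le\Lambda/2$.

We estimate the means of the $Y_\tau(\hF)$ by the scheme of Huber (2013). A trial simulates $Y_\tau(\hF)$ and succeeds with probability $\{1+Y_\tau(\hF)/\Lambda\}/2$. Separately for each $\tau$, run trials until $B$ have succeeded, and let $\Gamma_\tau$ be a sum of independent standard exponential variables, one for each trial. Put
\begin{equation}\label{xhat}
\hat\eta_\tau=\Lambda(2B/\Gamma_\tau-1),\qquad\hx=z+\chi(\hat\eta)\,Q_B(\hat\eta).
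\end{equation}
Here $\chi$ is a smooth cut-off, equal to 1 near the origin and with sufficiently small support. The polynomial $Q_B$ solves equation (\ref{solve}) in the Supplementary Material, and does not depend on $n$, $F$ or $\theta(\cdot)$. The expected number of trials for each tree is at most $4B$.

When $k=2$, no first-level resample in (\ref{tree}) gives rise to more than one second-level resample. If also $B=\infty$ then, apart from the cut-off,
\begin{equation}\label{explicit}
\hx=z-2A_1/\phi(z)+(A_2+\tfrac12zA_1^2)/\phi(z)^2,
\end{equation}
where $A_1=E\{g_0(R_1)-\alpha\mid\cX\}$, $A_2=E[g_1(R_1)\{g_0(R_2)-\alpha\}\mid\cX]$, $g_0=\sum_j\Psi_j(z)h_j$ and $g_1=\sum_j\Psi_j'(z)h_j$. Warp-speed calibration uses only the marginal distributions of $R_1$ and $R_2$, and these do not determine $A_2$.

\subsection{Main conclusions drawn in section 4}

Theorem~3 shows that each level of Algorithm~1 reduces coverage error by the factor $n^{-1}$, just as for bias. With $k=2$, $C=1$ and $B$ fixed, the errors are $O(n^{-5/2})$ for $\mathcal I$ and $O(n^{-3})$ for $\mathcal J$. The price is a small randomisation of the endpoint that does not vanish. In Algorithm~2 the randomisation is of the usual size $B^{-1/2}$. Theorem~4 shows that it has the order of coverage error of the conventional $k$-fold bootstrap, whether or not $B$ diverges.

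\section{Theoretical properties}

\subsection{Bias correction}

For $k\ge1$, $s>0$ and $q>1$, define
\[
\rho=\min\{k+1,\ s/2,\ s(1-q^{-1}),\ q-1\}.
\]
The third entry matters only when $q<2$.

\begin{theorem}
Assume the model of section~2.1, with $\|f\|_s\le1$ and $E\|X_{l1}-EX_{l1}\|^q\le1$ for each $l$. (a)~For all $n$ and $B$,
\[
|E(\tth_k)-\theta|\le Kn^{-\rho},
\]
where $K$ depends only on $k$, $s$, $q$, $L$ and $\lambda$. If $s,q\ge2$ the same is true of $\cth_k$. (b)~In the one-sample case on the real line, the supremum of $|E(\tth_k)-\theta|$ over these functions and distributions is at least $K^{-1}n^{-\rho}$ for all large $n$.
\end{theorem}

Hence the bias is uniformly $O(n^{-k-1})$ if and only if $s\ge2k+2$ and $q\ge k+2$. For $k=2$, the six derivatives in Theorem~1 of Chang and Hall (2015) are needed in this sense, whereas their six moments can be reduced to four and no further. Since $E(\tth_k\mid\cX)=\hth_k$, the theorem applies equally to the ideal iterated bootstrap.

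\begin{theorem}
Consider the one-sample case. Assume that $f'$ is Lipschitz and $E\|X_1\|^2<\infty$, and let $B=B(n)\ge1$ be arbitrary. Put $\tau^2=\var\{f'(\mu)X_1\}$ and $\hat v=n^{-1}\sum_i\|X_i-\bX\|^2$.

(a)~Conditional on $\cX$, the distribution of $(nB)^{1/2}(\tth_k-\hth_k)$ converges in probability to the normal law with mean zero and variance $\{\binom{2k}k-1\}\tau^2$.

(b)~For a constant $K$ depending only on $k$ and the Lipschitz constant,
\[
E\{(\cth_k-\hth_k)^2\mid\cX\}\le K\hat v^2/(n^2B).
\]
Both $\hth_k$ and $\cth_k$ equal $\hth+O_p(n^{-1})$.

(c)~Let $f(x)=x^2$, let the data be standard normal, and let $N<n$. If $T=\sum_{b=1}^Nc_b\,f(\sum_iw_{bi}X_i)$, where the real numbers $c_b$ and $w_{bi}$ may be random but are independent of $\cX$, then
\[
E(T-\hth_k)^2\ge\frac{2(n-N-1)^2}{(N+3)\,n^4}.
\]
\end{theorem}

For $k=2$ the constant in (a) is 5, which agrees with the value $4+C^{-1}$ of Chang and Hall (2015). The estimator $\cth_k$ has the form in (c), with $N=kB+2$. Therefore its mean squared Monte Carlo error, of order $(n^2N)^{-1}$, is the best possible in that class when $N\le n/2$.

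\subsection{Confidence interval construction}

Probabilities below refer jointly to the data and the simulations.

\begin{theorem}
Assume \eqref{model}, and fix $k\ge1$, $\alpha$ and $\ep$. Use either root in \eqref{roots}; for the second, fix $m\ge m_0(k)$, a constant depending only on $k$. Then Algorithm~1 can be run with a value of $B$ that does not depend on $n$, $F$ or $\theta(\cdot)$. It gives $|\hx-z|\le\ep$ and
\[
\pr(\theta\in\mathcal I)=\alpha+O(n^{-k-1/2}).
\]
If $z>\ep$ then also $\pr(\theta\in\mathcal J)=2\alpha-1+O(n^{-k-1})$.
\end{theorem}

Cram\'er's condition is not assumed. The total number of resamples is $kB$ for the first root, and $(m+1)kB+m$ for the second. The bound on $\hx-z$ shows that accuracy is not obtained by occasionally reporting a very long or very short interval. There is no conflict with Theorem~2 of Chang and Hall (2015), which concerns a different use of the same resamples.

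For Algorithm~2 we assume in addition that
\begin{equation}\label{density}
\begin{minipage}[c]{.85\linewidth}
$F$ has an absolutely continuous component whose density is positive on some open ball.
\end{minipage}
\end{equation}
Call $v=z+\sum_{i=1}^kn^{-i/2}a_i$, where the $a_i$ are moment functions, an \emph{ideal critical point} if the interval with $\hx=v(\hF)$ has coverage error $O(n^{-(k+1)/2})$ under every distribution near $F$ that satisfies \eqref{density}. The Cornish--Fisher expansion for the conventional $k$-fold percentile-$t$ bootstrap, with infinitely many simulations at every level, is of this type; see Hall and Martin (1988) and Hall (1992, section~3.11).

\begin{theorem}
Assume \eqref{model} and \eqref{density}, and fix $k\ge1$ and $\alpha$. There is a constant $B_0$, not depending on $n$, $F$ or $\theta(\cdot)$, such that Algorithm~2 has the following properties, uniformly in $B\ge B_0$. (a)~$\pr(\theta\in\mathcal I)=\alpha+O(n^{-(k+1)/2})$. (b)~If $k$ is even and $\alpha>1/2$, then $\pr(\theta\in\mathcal J)=2\alpha-1+O(n^{-(k+2)/2})$. (c)~For every ideal critical point $v$,
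\[
\hx=v(\hF)+O_p(B^{-1/2}+n^{-(k+1)/2}).
\]
\end{theorem}

In particular, one inner simulation suffices for the errors $O(n^{-3/2})$ and $O(n^{-2})$ of the conventional double bootstrap.

\section{Conclusion and discussion}

For both bias and coverage, any order of accuracy can be attained with a number of resamples that does not grow with $n$, and one simulation at each inner level is enough. For bias, the limits set by smoothness and moments are determined exactly.

The results for intervals concern orders of magnitude only. The constants may be large, those in Theorem~3 depend on $\ep$, and we have not studied numerical performance. We have not shown that the exponents in Theorem~3 are optimal for chains of length $k$. For $k\ge3$, Algorithm~2 uses trees with boundedly many branches, and we do not know whether chains alone can give both (a) and (c) of Theorem~4 for every $k$.

\section*{Supplementary material}

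The proofs of Theorems 1--4 follow.

\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

\section*{A\quad Proof of Theorem 1}

By translating $f$ we may take each $E(X_{l1})=0$. Write $\bX^{(j)}=\sum_ln_l^{-1}\sum_iW_{li}^{(j)}X_{li}$, where $W_{li}^{(j)}$ counts the copies of $X_{li}$ at level $j$. The counts are independent of the data, $W_{li}^{(0)}=1$, and given level $j-1$, $W_{li}^{(j)}$ is binomial with mean $W_{li}^{(j-1)}$. Hence each moment of $W_{li}^{(j)}$ is bounded in $n$, and by Jensen's inequality so is each moment of $n_l^{-1}\sum_i(W_{li}^{(j)})^2$.

Independent centred vectors in a Hilbert space satisfy, for $r\ge1$,
\begin{equation}\label{ros}
E\Big\|\sum\xi_i\Big\|^r\le K_r\sum E\|\xi_i\|^r+K_r\,I(r>2)\Big(\sum E\|\xi_i\|^2\Big)^{r/2}.
\end{equation}
This follows by symmetrisation if $r\le2$, and is Rosenthal's inequality otherwise (Pinelis, 1994). We apply it conditionally on the counts. With $\bX^{(-1)}=\mu$,
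\begin{equation}\label{bias}
E(\tth_k)-\theta=-\sum_{j=0}^{k+1}(-1)^j\binom{k+1}jE\{f(\bX^{(j-1)})\}.
\end{equation}

If $q<2$ then \eqref{ros} gives $E\|\bX^{(j)}\|^q\le Kn^{1-q}$. Also $|f(x)-f(0)-f'(0)x|\le K\|x\|^{\min(s,q)}$, the linear term being omitted if $s\le1$. The linear term has zero mean, so the bias is at most $Kn^{-(q-1)\min(s,q)/q}=Kn^{-\rho}$ in absolute value. For the rest of the upper bound let $q\ge2$.

\emph{Truncation.} Replace $X_{li}$ by $X'_{li}=X_{li}I(\|X_{li}\|\le n)$, keeping the same counts. The estimator is bounded by $2^{k+1}$, and changes with probability at most $Kn^{1-q}$. The new mean $\mu'$ has norm at most $Kn^{1-q}$, so $|f(\mu')-f(0)|\le Kn^{-(q-1)\min(s,1)}\le Kn^{-\rho}$. It therefore suffices to bound \eqref{bias} for the truncated data. Put $Z_{li}=X'_{li}-EX'_{li}$, and note that
\begin{equation}\label{mom}
E\|Z_{li}\|^b\le Kn^{\max(b-q,0)}\qquad(1\le b\le\max(s,2)).
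\end{equation}
Let $\bZ_l^{(j)}=n_l^{-1}\sum_iW_{li}^{(j)}Z_{li}$, $\bZ_l^{(-1)}=0$ and $\bZ^{(j)}=\sum_l\bZ_l^{(j)}$. Expand $f(\mu'+\bZ^{(j)})$ about $\mu'$, keeping the terms of degree less than $s$. The expected remainder is at most $KE\|\bZ^{(j)}\|^s$. By \eqref{ros} and \eqref{mom} this is bounded by $Kn^{-s/2}$ if $s\le2$, and by $K(n^{-s/2}+n^{1-\min(s,q)})$ if $s>2$. Both bounds are at most $Kn^{-\rho}$.

\emph{Polynomial terms.} The constant term cancels in \eqref{bias}. Each other term is a multiple of $A[\bZ_{l_1}^{(j-1)},\ldots,\bZ_{l_r}^{(j-1)}]$, where $A=f^{(r)}(\mu')$ and $1\le r<s$. Fix $l_1,\ldots,l_r$, and consider partitions $\beta$ of $\{1,\ldots,r\}$ such that the label $l_i$ is constant on each block. Let $\beta_0$ be the partition into singletons and $|\beta|$ the number of blocks.

Let $\Pi$ be the transition matrix of the following step. Each block with label $l$ chooses uniformly and independently from $\{1,\ldots,n_l\}$, and blocks with the same label and the same choice merge. This is the genealogy of the Wright--Fisher model (Kingman, 1982). Let $m_\beta$ be the expected value of $A$ when each block with label $l$ is filled with its own independent copy of $Z_{l1}$.

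A sample mean is the average of a uniformly chosen member, and distinct members of a resample have independent uniform parents. Tracing $r$ chosen members back to the data therefore gives
\[
E\,A[\bZ_{l_1}^{(j-1)},\ldots,\bZ_{l_r}^{(j-1)}]=\sum_\beta\Pi^j(\beta_0,\beta)\,m_\beta .
\]
This holds also for $j=0$, since $m_{\beta_0}=0$. The contribution to \eqref{bias} is thus a multiple of $\sum_\beta(I-\Pi)^{k+1}(\beta_0,\beta)\,m_\beta$.

The entry $(I-\Pi)(\beta,\beta')$ vanishes unless $\beta'$ equals or coarsens $\beta$, and then it is at most $Kn^{-\max(1,|\beta|-|\beta'|)}$ in absolute value. Multiplying along paths,
\[
|(I-\Pi)^{k+1}(\beta_0,\beta)|\le Kn^{-\max(k+1,\,r-|\beta|)}.
\]
Let $b_1,b_2,\ldots$ be the block sizes of $\beta$. If every $b_i\le q$ then $|m_\beta|\le K$, and the term is $O(n^{-k-1})$. Otherwise use $r-|\beta|=\sum(b_i-1)$ and \eqref{mom} to bound the term by
\[
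K\prod_in^{1-\min(b_i,q)}\le Kn^{1-q}.
\]
This proves (a) for $\tth_k$. If $s,q\ge2$ then, since $E(U\mid\cX)=0$, we have $|E(\cth_k-\tth_k)|\le n^{-k}E\|U\|^2\le Kn^{-k-1}$.

\emph{Lower bounds.} We give an example for each entry of $\rho$. In each, $c>0$ is a constant small enough that $\|f\|_s\le1$. For real data, $E\{(\bX^{(j)})^2\mid\cX\}=\bX^2+\hat v\{1-(1-n^{-1})^j\}$. Hence, when $f(x)=x^2$,
\begin{equation}\label{quad}
\hth_k=\bX^2-\hat v\sum_{i=1}^kn^{-i},\qquad E(\hth_k)-\theta=n^{-k-1}\var(X_1).
\end{equation}
Let $X_1=\pm1$ with equal probabilities. Taking $f(x)=cx^2$ on $[-1,1]$ gives bias $cn^{-k-1}$.

With the same data take $f(x)=cn^{-s/2}\cos(n^{1/2}x)$. The variance of each resample tends to 1 in probability, so the central limit theorem, applied level by level, shows that $n^{1/2}\bX^{(j-1)}$ is asymptotically $N(0,j)$. By \eqref{bias} the bias is asymptotic to $-c(1-e^{-1/2})^{k+1}n^{-s/2}$.

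Finally let $1\le t\le n$, and let $X_1=t$ with probability $t^{-q}/2$ and $X_1=0$ otherwise. Then $E|X_1-\mu|^q\le1$. Take $f(x)=c(t/n)^s\sin(\pi nx/t)$. Every $\bX^{(j)}$ with $j\ge0$ is a multiple of $t/n$, so $\tth_k=0$, whereas $\theta=c(t/n)^s\sin(\pi nt^{-q}/2)$. The choices $t=n^{1/q}$ and $t=n$ give the orders $n^{-s(1-1/q)}$ and $n^{1-q}$. \qed

\section*{B\quad Proof of Theorem 2}

Put $\Delta_i=\bX^{(i)}-\bX^{(i-1)}$, and let $v_i$ be the average of $\|x-\bX\|^2$ over $x\in\cX^{(i)}$. The corresponding average of fourth powers is at most $nv_i^2$. Hence, given the chain to level $i-1$, the mean of $v_i^2$ is at most $2v_{i-1}^2$, and by \eqref{ros} that of $\|\Delta_i\|^4$ is at most $Kv_{i-1}^2/n^2$. Using \eqref{ros} again for the average over chains,
\begin{equation}\label{four}
E(\|\bX^{(j)}-\bX\|^4\mid\cX)\le K\hat v^2/n^2,\qquad E(\|U\|^4\mid\cX)\le K\hat v^2/(nB)^2.
\end{equation}
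Let $g(x)=f(\bX+x)-f(\bX)-f'(\bX)x$, so that $|g(x)|\le K\|x\|^2$, and put $G_b=\sum_j\gamma_jg(\bX_b^{(j)}-\bX)$. As $\sum_j\gamma_j=1$, we have $\hth_k=\hth+E(G_1\mid\cX)$. With $\bar G=B^{-1}\sum_b\{G_b-E(G_b\mid\cX)\}$,
\[
\tth_k-\hth_k=f'(\bX)U+\bar G,\qquad\cth_k-\hth_k=\bar G-n^kg(n^{-k}U).
\]
Part (b) now follows from \eqref{four}. So does the relation $\tth_k-\hth_k=f'(\mu)U+O_p(n^{-1}B^{-1/2})$.

For (a), summation by parts shows that one chain contributes $\sum_{i=1}^k(-1)^i\binom ki\Delta_i$ to $BU$. The average over $\cX^{(i)}$ of any integrable function converges in mean to its population value. For bounded functions this is a variance calculation, and the general case follows by truncation, since each resampled value is distributed as $X_1$. Lindeberg's theorem therefore shows that, given the preceding levels, $n^{1/2}f'(\mu)\Delta_i$ is asymptotically $N(0,\tau^2)$.

Conditioning successively, these $k$ variables are asymptotically independent given $\cX$. They are also uncorrelated, with conditional variances tending to $\tau^2$. As $\sum_{i=1}^k\binom ki^2=\binom{2k}k-1$, we obtain the stated limit for one chain, in the quadratic Wasserstein distance. That distance to a centred normal law does not increase on taking a normalised sum of independent centred copies, as one sees by coupling the summands. This gives (a) for all $B$.

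For (c), condition on the $c_b$ and $w_{bi}$. By \eqref{quad}, $T-\hth_k$ is a quadratic form in the data whose symmetric matrix $D$ differs from $eI$, for some $e\ge n^{-2}$, by a matrix of rank at most $N+1$. Thus $n-N-1$ eigenvalues of $D$ equal $e$. Let $a$ be their sum and $t$ the sum of the others. Then
\[
E(T-\hth_k)^2=2\,\mathrm{tr}(D^2)+(\mathrm{tr}\,D)^2\ge\frac{2t^2}{N+1}+(t+a)^2\ge\frac{2a^2}{N+3},
\]
and $a\ge(n-N-1)/n^2$. \qed

\section*{C\quad Proof of Theorem 3}

Fix an integer $M$. A functional $u=u_n(P)$, bounded in $n$ and $P$, is \emph{regular of order $d$} if, uniformly on a neighbourhood of $F$,
\[
u_n(P)=\sum_{d\le i<M}n^{-i/2}a_i(P)+O(n^{-M/2}),
\]
where the $a_i$ are moment functions, possibly zero. Orders add under multiplication. For bounded $h$ define
\[
(T_hu)(P)=E[h\{R(P',P)\}\,u_n(P')].
\]
We use repeatedly the following consequence of \eqref{ros} and Markov's inequality. Given a neighbourhood of $F$ and a number $K$, the probability that $P'$ lies outside it is $O(n^{-K})$, uniformly for $P$ in a smaller neighbourhood.

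The first lemma is of the type proved by G\"otze and Hipp (1978). We include a proof because we need uniformity and allow singular covariances. Let $\xi$ be a centred random vector, $S$ the sum of $n$ independent copies divided by $n^{1/2}$, and $N$ a centred normal vector with the same covariance. Let $\kappa_r$ be the differential operator obtained from the $r$th cumulant of $y^{\mathrm T}\xi$ on replacing $y$ by the gradient. Define operators $\mathcal P_r(t)$ by the formal identity
\[
\sum_{r\ge0}\omega^r\mathcal P_r(t)=e^{t\Omega},\qquad\Omega=\sum_{r\ge1}\omega^r\kappa_{r+2}/(r+2)!\,.
\]
The derivatives in $\mathcal P_r(t)$ have orders at most $3r$, all with the parity of $r$.

\begin{lemma}
If the derivatives of $g$ of orders $0,\ldots,4M$ are bounded by $A(1+\|x\|)^b$, then
\[
E\{g(S)\}=\sum_{r<M}n^{-r/2}E[\{\mathcal P_r(1)g\}(N)]+O(An^{-M/2}).
\]
The constant depends only on $M$, $b$, the dimension and bounds for finitely many moments of $\xi$.
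\end{lemma}

\begin{proof}
Put $\omega=n^{-1/2}$ and $g_t(x)=\sum_{r<M}\omega^rE[\{\mathcal P_r(t)g\}(x+t^{1/2}N)]$ for $0\le t\le1$. Represent $(t+\omega^2)^{1/2}N$ as $t^{1/2}N+\omega N'$, with $N'$ an independent copy of $N$, and Taylor expand $E\{g_t(x+\omega\xi)\}-g_{t+\omega^2}(x)$ in $\omega$. Formally, averaging over $\omega\xi$ is the operator $\exp\{\omega^2(\kappa_2/2+\Omega)\}$. With $\mathcal R_t=\sum_{r\ge M}\omega^r\mathcal P_r(t)$, the Taylor coefficients are therefore given by those of
\[
e^{\omega^2\kappa_2/2}\,(\mathcal R_{t+\omega^2}-e^{\omega^2\Omega}\mathcal R_t),
\]
applied to $E\{g(x+t^{1/2}N)\}$. They vanish through order $\omega^{M+1}$. The remainder involves at most $4M$ derivatives of $g$, and is bounded by $KA\omega^{M+2}(1+\|x\|)^b$. Evaluate at $t=i/n$ and $x=\omega(\xi_1+\cdots+\xi_{n-i-1})$, take expectations, and sum over $0\le i<n$. The sum telescopes to $E\{g(S)\}-g_1(0)$.
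\end{proof}

Let $Z_0,Z_1,\ldots$ be independent standard normal variables. For the first root put $Z=\zeta=Z_0$. For the second put $Z=(Z_0,\ldots,Z_m)$ and $\zeta=Z_0/(m^{-1}\sum_{i=1}^mZ_i^2)^{1/2}$.

\begin{lemma}
Let $a$ be a bounded functional that equals a moment function near $F$. Let $h$ and all its derivatives be bounded. For the second root, assume also that $h$ is constant near each of $\pm\infty$ and that $m\ge5M(M+1)$. Then, uniformly for $P$ near $F$,
\begin{equation}\label{expand}
(T_ha)(P)=\sum_{r<M}n^{-r/2}E\{h(\zeta)\,p_r(Z;P)\}+O(n^{-M/2}).
\end{equation}
Here $p_0=a$, and $p_r$ is a polynomial in $Z$ of degree at most $3r$, with the parity of $r$. Its coefficients are moment functions that are linear in $a$ and do not depend on $h$.
\end{lemma}

\begin{proof}
\emph{First root.} Let $S$ be $n^{1/2}$ times the difference between the moment vectors of $P'$ and $P$, including all moments on which $\theta$, $\sigma$ and $a$ depend. Taylor expansion writes the root as $\ell(S)+\sum_{i\ge1}n^{-i/2}r_i(S)$. Here $\ell$ is linear, $\var\{\ell(S)\}=1$, and $r_i$ is homogeneous of degree $i+1$. Expanding $h$ and $a$ as well, we express $h\{R(P',P)\}a(P')$ as a finite sum of terms
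\[
n^{-i/2}h^{(l)}\{\ell(S)\}\,p(S),\qquad0\le l\le i<M,
\]
where $p$ is homogeneous of degree $i+l$ and its coefficients are moment functions of $P$. The remainder is at most $K\|h\|_{C^M}n^{-M/2}(1+\|S\|)^K$. When $n^{-1/2}\|S\|$ is below a small constant this is Taylor's theorem. Otherwise it holds because $n^{-M/2}\|S\|^M$ is bounded away from zero.

Apply Lemma~1 to each term. The coefficient of $n^{-r/2}$ becomes a sum of terms $E[h^{(l')}\{\ell(N)\}\tilde p(N)]$, where $\tilde p$ is homogeneous and $l'+\deg\tilde p$ is at most $3r$ and has the parity of $r$. If $N$ has covariance $\Sigma$ then, given $\ell(N)=x$, it is normal with mean $x\Sigma\ell$ and covariance $\Sigma-\Sigma\ell\ell^{\mathrm T}\Sigma$. So conditioning replaces $\tilde p$ by a polynomial in $x$ of no greater degree and the same parity, with moment functions as coefficients. Integrating by parts $l'$ times gives \eqref{expand}, with remainder $O(\|h\|_{C^{5M}}n^{-M/2})$.

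\emph{Second root.} Let $\widehat Z_0$ be the first root and $\widehat Z_i=n^{1/2}\{\theta(P_i'')-\theta(P')\}/\sigma(P')$ for $1\le i\le m$. Let $g$ be smooth on $\mathbb R^{m+1}$. Conditional on $P'$, the argument above applies to $g(\widehat Z)$, with $S$ formed by stacking the moment vectors of the $m$ resamples. The coefficient of $n^{-r/2}$ is a sum of moment functions of $P'$ multiplied by $\tilde g(\widehat Z_0)$, where $\tilde g(x)=E\{g(x,Z_1,\ldots,Z_m)\,p(Z_1,\ldots,Z_m)\}$ and $p$ is a monomial of degree at most $3r$ with the parity of $r$. Now apply the case of the first root to each $\tilde g$. Using $M+1$ in place of $M$, and $D=5(M+1)$, we obtain
\begin{equation}\label{multi}
E\{g(\widehat Z)a(P')\}=\sum_{r\le M}n^{-r/2}E\{g(Z)p_r(Z;P)\}+O(\|g\|_{C^D}n^{-(M+1)/2}),
\end{equation}
with polynomials $p_r$ of the stated kind.

The function $g$ for which $g(Z)=h(\zeta)$ satisfies $g(\widehat Z)=h\{R(P',P)\}$. It is bounded, homogeneous of degree zero, and smooth except at the origin. Let $\chi_n(x)=\chi_0(n^{1/(2D)}x)$, where $0\le\chi_0\le1$ is smooth, compactly supported and equal to 1 near the origin. Both $\chi_n$ and $g(1-\chi_n)$ have $C^D$ norms $O(n^{1/2})$, so \eqref{multi} holds for them with remainder $O(n^{-M/2})$. The support of $\chi_n$ has volume $O(n^{-(m+1)/(2D)})=O(n^{-M/2})$. By \eqref{multi} with $a=1$, it follows that $E\{\chi_n(\widehat Z)\}=O(n^{-M/2})$. We may therefore replace $g(1-\chi_n)$ by $g$ on both sides, which gives \eqref{expand}.
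\end{proof}

We record two consequences. First, if $u$ is regular of order $d$ then
\begin{equation}\label{raise}
T_hu-E\{h(\zeta)\}\,u\quad\text{is regular of order }d+1.
\end{equation}
Secondly, replacing $\theta(\cdot)$ by $-\theta(\cdot)$ amounts to replacing $h(x)$ by $h(-x)$. By parity, this changes $n^{-1/2}$ to $-n^{-1/2}$ in \eqref{expand}, and hence in any expansion built from constants by sums, products and the operators $T_h$. We call this the reflection property.

\medskip
To prove the theorem take $M=2k+2$. The Taylor coefficients of $G_\nu(t\nu^{-1/2})$ converge, as $\nu\to\infty$, to those of $2\pi^{-1/2}\int_0^te^{-v^2}dv$, whose derivative at 0 is nonzero. Hence each $b_i=O(\nu^{-1/2})$, and $\nu$ can be chosen as required, depending only on $M$, $\Lambda$ and $\delta$. Then $|\hat u|\le\delta$, so $\psi-\hat uw$ is the survival function of a continuous distribution on $[z-\ep,z+\ep]$.

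Let $e=T_\psi1-\alpha$, which has order 1 by \eqref{kernel} and \eqref{raise}. By \eqref{Y} and the Markov property, $E(Y\mid\cX)=u(\hF)$, where
\[
u=\sum_{j=1}^k(-1)^{j-1}\binom kjT_w^{j-1}e,\qquad\text{so that}\qquad T_wu=e-(I-T_w)^ke.
\]
Given $\cX$, the $V_i$ are independent with mean $G_\nu\{u(\hF)/\Lambda\}$. Thus $E(\hat u\mid\cX)=u(\hF)+O(|u(\hF)|^M)$. Since $u$ has order 1, the remainder has mean $O(n^{-M/2})$.

The events $\theta\in\mathcal I$ and $R\le\hx$ coincide unless the second root is $0/0$. That has probability at most $E\{\chi_n(\widehat Z)\}=O(n^{-M/2})$. Given $\cX$, $\hat u$ is independent of $R$. Therefore
\begin{align*}
\pr(\theta\in\mathcal I)&=E\{\psi(R)-\hat u\,w(R)\}+O(n^{-M/2})\\
&=\alpha+(e-T_wu)(F)+O(n^{-M/2})\\
&=\alpha+\{(I-T_w)^ke\}(F)+O(n^{-k-1}).
\end{align*}

When $h=w$, the term $r=1$ in \eqref{expand} vanishes. For the first root, $p_1$ is an odd cubic and \eqref{kernel} applies directly. For the second, $w(\zeta)$ is even and symmetric in $Z_1,\ldots,Z_m$, so only $Z_0$, $Z_0^3$ and $Z_0\sum_{i\ge1}Z_i^2$ can contribute. These equal $\|Z\|\zeta_0$, $\|Z\|^3\zeta_0^3$ and $\|Z\|^3(\zeta_0-\zeta_0^3)$. As $\|Z\|$ is independent of $\zeta$, \eqref{kernel} applies again.

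Hence $I-T_w$ raises order by 2, and $(I-T_w)^ke$ has order $2k+1$. That is,
\[
\pr(\theta\in\mathcal I)=\alpha+a\,n^{-k-1/2}+O(n^{-k-1})
\]
for a constant $a$. By reflection, the upper limit satisfies the same formula with $-a$ in place of $a$. If $z>\ep$ the two noncoverage events are disjoint, and adding their probabilities gives the result for $\mathcal J$. \qed

\section*{D\quad Proof of Theorem 4}

Take $M=k+2$, so that $J=3M$, and write $T_j=T_{h_j}$. The function $h-\sum_j(\int h\Psi_j')h_j$ is orthogonal, with weight $\phi$, to all polynomials of degree at most $J$. So by Lemma~2, for regular $u$,
\begin{equation}\label{basis}
T_hu=\sum_{j=0}^J\Big(\int h\Psi_j'\Big)T_ju+O(n^{-M/2}).
\end{equation}

\begin{lemma}
Assume \eqref{density}. Let $\eta$ be a vector of regular functionals of order 1, with values in a cube $\mathcal C$ centred at the origin. Uniformly for $c$ in a bounded subset of $C^M(\mathcal C)$,
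\begin{equation}\label{cover}
\pr[R\le c\{\eta(\hF)\}]=\sum_{j=0}^J\big[T_j\Psi_j\{c(\eta)\}\big](F)+O(n^{-M/2}).
\end{equation}
\end{lemma}

\begin{proof}
Let $x=c(0)$, and let $\gamma$ be the Taylor polynomial of $c-x$ of degree $M-1$, evaluated at $\eta$. Then $\gamma$ has order 1, and $c(\eta)=x+\gamma+O(n^{-M/2})$ near $F$. Let $S$ be as in Lemma~2 with $P=F$, using all nonconstant monomials up to a sufficiently high degree. On $\|S\|\le\log n$,
\[
R-\gamma(\hF)=\ell(S)+\sum_{i=1}^Mn^{-i/2}\tilde r_i(S)+O(n^{-M/2}),
\]
where the polynomials $\tilde r_i$ have uniformly bounded degrees and coefficients.

Under \eqref{density}, $S$ has nonsingular covariance, and for large $n$ its law has a nonzero absolutely continuous component (Bhattacharya and Ghosh, 1978, Lemma~2.2). Consequently that law differs from its Edgeworth expansion, taken through order $n^{-(M-1)/2}$, by $O(n^{-M/2})$ in total variation (Bhattacharya and Rao, 1976, Theorem~19.5). In particular $\pr(\|S\|>\log n)=O(n^{-M/2})$.

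Take $\ell(S)$ as first coordinate. For large $n$ the polynomial above is increasing in it on $\|S\|\le\log n$. Changing variable in that coordinate and Taylor expanding, as in Lemma~2.1 of Bhattacharya and Ghosh (1978), gives
\[
\pr\{R-\gamma(\hF)\le y\}=\int_{-\infty}^y\varrho_n+O(n^{-M/2}),\qquad\varrho_n=\phi\sum_{i<M}n^{-i/2}\tilde p_i,
\]
for polynomials $\tilde p_i$. This is uniform in $y$ and $c$, since only bounds for the coefficients of the $\tilde r_i$ are used. As $\varrho_n$ is bounded, shifts of size $O(n^{-M/2})$ are harmless. So the left side of \eqref{cover} is $\int_{-\infty}^x\varrho_n+O(n^{-M/2})$.

To identify $\varrho_n$, let $h$ be smooth with compact support. Up to errors $O(n^{-M/2})$, Taylor's theorem, \eqref{basis} and integration by parts give
\[
\int h\varrho_n=E[h\{R-\gamma(\hF)\}]=\sum_{l<M}\frac{(-1)^l}{l!}(T_{h^{(l)}}\gamma^l)(F)=\int h\sum_{l<M}\sum_j\frac{\Psi_j^{(l+1)}}{l!}(T_j\gamma^l)(F).
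\]
Since $h$ is arbitrary, $\varrho_n$ and the last double sum have the same coefficient of $n^{-i/2}$ for each $i<M$. Integrating over $(-\infty,x]$ yields $\sum_j\sum_{l<M}\Psi_j^{(l)}(x)(T_j\gamma^l)(F)/l!$, with a uniform error $O(n^{-M/2})$. By Taylor's theorem this is the right side of \eqref{cover}.
\end{proof}

\emph{The simulation error.} Put $D_0=T_0-I$ and $D_j=T_j$ for $j\ge1$. By \eqref{raise}, each $D_j$ raises order by 1. If $\tau=[j;\tau_1,\ldots,\tau_r]$, then \eqref{tree} shows that $\eta_\tau(P)=E\{Y_\tau(P)\}$ satisfies
\begin{equation}\label{eta}
\eta_\tau=D_j(\eta_{\tau_1}\cdots\eta_{\tau_r}).
\end{equation}
So $\eta_\tau$ is regular of order $|\tau|$.

Given $\cX$, trials for $\tau$ succeed with probability $\omega_\tau=\{1+\eta_\tau(\hF)/\Lambda\}/2$. A geometric sum of exponential variables is exponential, so $\omega_\tau\Gamma_\tau$ has the standard gamma distribution with shape $B$. Hence the variables $\xi_\tau=B/(\omega_\tau\Gamma_\tau)$ are independent of $\cX$, and their joint law depends only on $B$. Moreover $\hat\eta=\{\Lambda+\eta(\hF)\}\xi-\Lambda$, componentwise. For a polynomial $Q$ define
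\[
c_{Q,\xi}(y)=z+(\chi Q)\{(\Lambda+y)\xi-\Lambda\},\qquad\|y\|_\infty\le\Lambda/2,
\]
so that $\hx=c_{Q_B,\xi}\{\eta(\hF)\}$. Take $\chi$ to vanish for $\|y\|_\infty\ge\Lambda/4$. Then $c_{Q,\xi}=z$ unless every $\xi_\tau\in[1/2,5/2]$. So all derivatives in $y$, $\xi$ and the coefficients of $Q$ are bounded, uniformly in $\xi$, when those coefficients are bounded.

\emph{Choice of $Q_B$.} Give the indeterminate $y_\tau$ weight $|\tau|$. Let $\mathcal A$ be the finite-dimensional algebra of polynomials in the $y_\tau$, with monomials of weight greater than $k$ discarded. A smooth function of $y$ defines an element of $\mathcal A$ through its Taylor series at 0. Let $\mathcal D_j$ be the linear map on $\mathcal A$ that sends $y_{\tau_1}\cdots y_{\tau_r}$ to $y_{[j;\tau_1,\ldots,\tau_r]}$, or to zero if that tree has more than $k$ vertices. By \eqref{eta}, for smooth $G$,
\begin{equation}\label{formal}
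D_jG(\eta)=(\mathcal D_jG)(\eta)+O(n^{-(k+1)/2})
\end{equation}
near $F$, uniformly for $G$ bounded in $C^M$. We take $Q_B\in\mathcal A$ to solve
\begin{equation}\label{solve}
\mathcal F_B(Q)\equiv E\Big\{\Phi(c_{Q,\xi})+\sum_{j=0}^J\mathcal D_j\Psi_j(c_{Q,\xi})\Big\}=\alpha\quad\text{in }\mathcal A,
\end{equation}
where the expectation is over $\xi$.

To see that a solution exists, let $\mathcal F_\infty$ correspond to $\xi_\tau\equiv1$, for which $c_{Q,\xi}=z+Q$ near 0. Write $Q_{(d)}$ for the part of $Q$ of weight $d$. The constant term of $\mathcal F_\infty(Q)$ is $\Phi(z+Q_{(0)})$. Since $\mathcal D_j$ raises weight, the part of weight $d\ge1$ is $\phi(z+Q_{(0)})Q_{(d)}$ plus a function of $Q_{(0)},\ldots,Q_{(d-1)}$. Thus $\mathcal F_\infty(Q)=\alpha$ has a unique solution $Q_\infty$. It has zero constant term, and the Jacobian $\mathcal M$ there is triangular and invertible. Solving for weights 1 and 2 gives \eqref{explicit}.

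By the derivative bounds above, the $C^1$ distance between $\mathcal F_B$ and $\mathcal F_\infty$ on a ball about $Q_\infty$ is at most $KE\{\min(1,\|\xi-1\|)\}=O(B^{-1/2})$. Hence, for $B\ge B_0$, the map $Q\mapsto Q-\mathcal M^{-1}\{\mathcal F_B(Q)-\alpha\}$ is a contraction of a small ball about $Q_\infty$ into itself. Its fixed point $Q_B$ solves \eqref{solve}, and $Q_B=Q_\infty+O(B^{-1/2})$. Nothing in this construction involves $n$, $F$ or $\theta(\cdot)$.

\emph{Parts (a) and (b).} Apply Lemma~3 conditionally on $\xi$, and average. With $G_j=E\{\Psi_j(c_{Q_B,\xi})\}$ we obtain, uniformly in $B\ge B_0$,
\begin{equation}\label{last}
\pr(\theta\in\mathcal I)=\Big\{G_0(\eta)+\sum_jD_jG_j(\eta)\Big\}(F)+O(n^{-(k+2)/2}).
\end{equation}
By \eqref{formal} and \eqref{solve}, the main term is $\alpha+O(n^{-(k+1)/2})$, which proves (a).

If $k$ is even then, by reflection, the coefficient of $n^{-(k+1)/2}$ in \eqref{last} changes sign when $\theta$ is replaced by $-\theta$. When $z>0$, take the support of $\chi$ so small that $|\chi Q_\infty|<z/2$. Then $\hx>0$ for large $B_0$, and the two noncoverage events are disjoint. Adding their probabilities proves (b).

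\emph{Part (c).} Put $v_\infty=z+(\chi Q_\infty)(\eta)$. Since $\xi=1+O_p(B^{-1/2})$ and $Q_B=Q_\infty+O(B^{-1/2})$, we have $\hx=v_\infty(\hF)+O_p(B^{-1/2})$. The proof of (a), with $\xi_\tau\equiv1$, shows that $v_\infty$ has coverage error $O(n^{-(k+1)/2})$ under every $P$ near $F$ that satisfies \eqref{density}.

Let $v$ be an ideal critical point, extended boundedly away from $F$. Then $v-v_\infty$ has order 1. Suppose it has order $d\le k$, with leading coefficient $a$. By Lemma~3 and \eqref{raise}, applied at such a $P$, the two coverage probabilities differ by $n^{-d/2}\phi(z)a(P)+O(n^{-(d+1)/2})$. Hence $a(P)=0$.

For arbitrary $P$ near $F$, the mixture $(1-t)P+tF$ satisfies \eqref{density} when $0<t\le1$, and letting $t\to0$ gives $a(P)=0$ again. So $v-v_\infty$ has order $d+1$. By induction it has order $k+1$, and (c) follows. \qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}\small
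\item Bhattacharya, R. N. and Ghosh, J. K. (1978). On the validity of the formal Edgeworth expansion. \emph{Ann. Statist.} {\bf 6}, 434--451.
\item Bhattacharya, R. N. and Rao, R. R. (1976). \emph{Normal Approximation and Asymptotic Expansions}. Wiley.
\item Chang, J. and Hall, P. (2015). Double-bootstrap methods that use a single double-bootstrap simulation. \emph{Biometrika} {\bf 102}, 203--214. arXiv:1408.6327.
\item Chang, W. and Kuchibhotla, A. K. (2026). Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470.
\item Davidson, R. and MacKinnon, J. G. (2007). Improving the reliability of bootstrap tests with the fast double bootstrap. \emph{Comput. Statist. Data Anal.} {\bf 51}, 3259--3281.
\item Davidson, R. and Monticini, A. (2023). An improved fast double bootstrap. Working paper.
\item Davidson, R. and Troki\'c, M. (2020). The fast iterated bootstrap. \emph{J. Econometrics} {\bf 218}, 451--475.
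\item Davison, A. C., Hinkley, D. V. and Schechtman, E. (1986). Efficient bootstrap simulation. \emph{Biometrika} {\bf 73}, 555--566.
\item Efron, B. (1990). More efficient bootstrap computations. \emph{J. Amer. Statist. Assoc.} {\bf 85}, 79--89.
\item Giacomini, R., Politis, D. N. and White, H. (2013). A warp-speed method for conducting Monte Carlo experiments involving bootstrap estimators. \emph{Econometric Theory} {\bf 29}, 567--589.
\item G\"otze, F. and Hipp, C. (1978). Asymptotic expansions in the central limit theorem under moment conditions. \emph{Z. Wahrsch. Verw. Gebiete} {\bf 42}, 67--87.
\item Hall, P. (1986). On the number of bootstrap simulations required to construct a confidence interval. \emph{Ann. Statist.} {\bf 14}, 1453--1462.
\item Hall, P. (1992). \emph{The Bootstrap and Edgeworth Expansion}. Springer.
\item Hall, P. and Martin, M. A. (1988). On bootstrap resampling and iteration. \emph{Biometrika} {\bf 75}, 661--671.
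\item He, S., Lam, H. and Yan, Y. (2026). Studentized cheap bootstrap: achieving higher-order coverage accuracy with low computation. arXiv:2606.25968.
\item Huber, M. (2013). An unbiased estimate for the mean of a $\{0,1\}$ random variable with relative error distribution independent of the mean. arXiv:1309.5413.
\item Jiao, J. and Han, Y. (2020). Bias correction with jackknife, bootstrap, and Taylor series. \emph{IEEE Trans. Inform. Theory} {\bf 66}, 4392--4418.
\item Keane, M. S. and O'Brien, G. L. (1994). A Bernoulli factory. \emph{ACM Trans. Model. Comput. Simul.} {\bf 4}, 213--219.
\item Kingman, J. F. C. (1982). On the genealogy of large populations. \emph{J. Appl. Probab.} {\bf 19A}, 27--43.
\item Koltchinskii, V. and Li, M. (2023). Functional estimation in high-dimensional and infinite-dimensional models. arXiv:2310.16129.
\item Koltchinskii, V. and Zhilova, M. (2018). Efficient estimation of smooth functionals in Gaussian shift models. arXiv:1810.02767.
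\item Lam, H. (2022). A cheap bootstrap method for fast inference. arXiv:2202.00090.
\item Lee, S. M. S. and Young, G. A. (1999). The effect of Monte Carlo approximation on coverage error of double-bootstrap confidence intervals. \emph{J. R. Statist. Soc.} B {\bf 61}, 353--366.
\item Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} {\bf 22}, 1679--1706.
\item Sch\"afer, F. (2024). M\"obius inversion and the iterated bootstrap. arXiv:2408.05826.
\item White, H. (2000). A reality check for data snooping. \emph{Econometrica} {\bf 68}, 1097--1126.
\end{list}

\end{document}
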